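\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\aff}{aff}

\title{Exact Maximum Likelihood for a General Class of\\ Discrete Time Series and Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary, ordinal and count data are often modelled as a coarse view of a latent Gaussian process. The likelihood is then an integral over all the latent variables, and the large-sample behaviour of its maximizer has remained open. The problem is settled here under short range dependence. The exact maximum likelihood estimator is shown to be $\sqrt n$-consistent, asymptotically normal and efficient. Likelihood ratio tests, Bayes posteriors and bootstrap intervals are also shown to be valid. No stationarity, Markov property or rate of decay of correlations is required. The results apply to clipped Gaussian processes, Gaussian copula count models and Poisson models with latent Gaussian effects, in any spatial dimension.
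\end{abstract}

\section{Introduction}

Latent Gaussian processes have been a standard source of models for dependent discrete data for over forty years. Kedem (1980) and Keenan (1982) studied binary series obtained from an unobserved Gaussian series. Zeger (1988) let a latent process drive the mean of a count series, and Diggle, Tawn and Moyeed (1998) brought the Gaussian version of that model to spatial data. Gaussian copula models, which allow any discrete marginal distribution, are developed in Masarotto and Varin (2012) and Jia et al.\ (2023).

In all these models, the probability of the data $Y_1,\dots,Y_n$ is an $n$-dimensional integral. Much effort has gone into computing it, and its maximizer is routinely treated as normal and efficient. The open problem is to prove that this is correct. The difficulty is that the log-likelihood is not a sum of local terms: every latent variable, once conditioned on the data, depends on the whole sample.

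The existing limit theory mostly concerns substitutes for the likelihood. Davis, Dunsmuir and Wang (2000) analyse the regression estimator that ignores the latent process. Heagerty and Lele (1998) and Wang, Iglesias and Wooldridge (2013) use pairwise likelihoods, and Bachoc et al.\ (2020) use a Gaussian pseudo-likelihood. Such methods are not efficient in general.

For the exact likelihood, the case of a directly observed Gaussian field goes back to Mardia and Marshall (1984). For stationary hidden Markov models, Bickel, Ritov and Ryd\'en (1998) and Jensen and Petersen (1999) proved asymptotic normality with finite and compact state spaces, and Douc et al.\ (2011) proved consistency with general ones. These results rest on a filtering recursion, which has no counterpart for a general latent spectrum or in the plane. Comets and Gidas (1992) proved consistency for partially observed Gibbs fields. Jiang (2013, 2025) solved the corresponding problem for crossed random effects, which have a different covariance structure. To my knowledge, no earlier result gives asymptotic normality of the exact estimator for non-Markov latent series, or for latent fields in dimension two or more, in the models above.

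Our starting point is the idea behind the model-free bootstrap of Wang and Politis (2019); see also Politis (2015). The probability integral transform (PIT) carries the data to a Gaussian scale, where all the dependence sits in one matrix. That matrix is approximated by a banded one, as in McMurry and Politis (2010), and is then removed by whitening, which leaves independent variables. Wang and Politis assume a continuous marginal distribution. With discrete data, the PIT only tells us that the latent vector lies in a box, and linear whitening does not make its coordinates independent given that information.

We therefore whiten by \emph{conditioning}. An artificial noisy observation of the latent vector is added to the data. It is designed to cancel the interactions between distant sites, so that the latent vector splits into conditionally independent blocks of bounded size. Banding allows this observation to be weak at most sites, and log-concavity shows that it can be chosen to carry almost no information about the score. A conditional central limit theorem follows, and with it the whole likelihood theory.

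Several ingredients are borrowed. The artificial observation is a Hubbard--Stratonovich transformation; related uses appear in Bauerschmidt and Bodineau (2019), Eldan (2020) and El Alaoui and Montanari (2022). Averaging over shifted grids is a device of Hochbaum and Maass (1985). The question of when local asymptotic normality (LAN) survives a loss of information was studied by Le Cam and Yang (1988), and the passage from LAN to estimators follows Ibragimov and Has'minskii (1981). The new step is Theorem \ref{th:cclt}.

Section 2 describes the models and the inference procedure. Section 3 gives the assumptions and two quoted inequalities. Section 4 proves LAN, and Section 5 derives the main results, Theorems \ref{th:mle} and \ref{th:boot}. Section 6 verifies the assumptions in the standard models and shows that our dependence condition cannot be dropped. The longer proofs are in the Appendix.

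\section{Latent Gaussian models and likelihood inference}

\subsection{The models}
Observations $Y=(Y_1,\dots,Y_n)$ are taken at sites $s_1,\dots,s_n\in\R^d$; a time series has $d=1$ and $s_i=i$. The unknown parameter $\theta$ lies in $\Theta\subset\R^p$. Let $\Phi$ and $\phi$ be the standard normal distribution function and density. The \emph{Gaussian copula model} is
\begin{equation}\label{eq:cop}
Y_i=F_{i,\theta}^{-1}(\Phi(Z_i)),\qquad Z\sim\mathcal N(0,R_\theta),
\end{equation}
where $R_\theta$ is a correlation matrix and $F_{i,\theta}$ is a distribution function on $\{0,1,2,\dots\}$. Thus $Y_i=k$ exactly when $Z_i\in(c_{i,k-1},c_{i,k}]$, where $c_{i,k}=\Phi^{-1}(F_{i,\theta}(k))$. Bernoulli marginals give clipped Gaussian processes and dependent probit regression.

We work with the more general model
\begin{equation}\label{eq:model}
W\sim\mathcal N(0,\Sigma_\theta),\qquad P_\theta(Y=y\mid W)=\prod_{i=1}^n g_{i,\theta}(y_i\mid W_i).
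\end{equation}
Covariates enter through $g_{i,\theta}$. If $R_\theta>\sigma^2\Id$, then \eqref{eq:cop} has this form. Indeed, write $Z=W+\sigma\xi$ with $\xi\sim\mathcal N(0,\Id)$ independent of $W$, so that
\begin{equation}\label{eq:split}
\Sigma_\theta=R_\theta-\sigma^2\Id,\qquad
g_{i,\theta}(k\mid w)=\Phi\Big(\frac{c_{i,k}-w}{\sigma}\Big)-\Phi\Big(\frac{c_{i,k-1}-w}{\sigma}\Big).
\end{equation}

\subsection{Maximum likelihood and bootstrap intervals}
Let $\ell_n(\theta)$ be the log-likelihood of $Y$, and let $\widehat\theta_n$ be any maximizer of $\ell_n$ over $\Theta$. The normalized score and Fisher information are
\[
\Delta_n(\theta)=n^{-1/2}\nabla\ell_n(\theta),\qquad I_n(\theta)=\Var_\theta\Delta_n(\theta).
\]
Since $I_n$ has no closed form, it is useful to have an interval that does not involve it.

\medskip
\noindent\textbf{Algorithm 1} (Bootstrap interval for the coordinate $\theta_j$)
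\begin{quote}\itshape
\begin{enumerate}
\item Compute $\widehat\theta_n$ from $Y$.
\item Draw $\xi^*\sim\mathcal N(0,\Id)$, put $W^*=\Sigma_{\widehat\theta_n}^{1/2}\xi^*$, and draw the $Y_i^*$ independently from $g_{i,\widehat\theta_n}(\cdot\mid W_i^*)$. Compute $\widehat\theta_n^*$ from $Y^*$.
\item Let $q_a$ be the $a$-quantile of $\widehat\theta_{n,j}-\widehat\theta^*_{n,j}$ given $Y$. For level $1-a$, report $(\widehat\theta_{n,j}+q_{a/2},\ \widehat\theta_{n,j}+q_{1-a/2})$.
\end{enumerate}
\end{quote}
In model \eqref{eq:cop}, step 2 amounts to the limit model-free resampling of Wang and Politis (2019), with likelihood estimates of the transforms.

Throughout, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms, $\|\cdot\|_2$ is the $L^2$ norm of a random variable, and $\partial^a$ is a partial derivative in $\theta$. The letter $N$ denotes an independent standard normal variable, and $\E_N$ integrates over $N$ only. Positive constants $C$ and $c$ may change from line to line, and never depend on $n$, $i$ or $\theta$.

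\section{Assumptions and preliminary results}

\subsection{Admissible forms of $\{Y_i\}$}
The sites and the functions $g_{i,\theta}$ may depend on $n$. The set $\Theta$ is compact and is contained in a bounded open set $O$. The following bounds hold for all $n$, $i$ and $\theta\in O$.

\begin{assumption}\
\begin{itemize}
\item[(A1)] Every cube of side one contains at most $C_0$ sites.
\item[(A2)] $C_0^{-1}\Id\le\Sigma_\theta\le C_0\Id$. The map $\theta\mapsto\Sigma_\theta$ is $C^3$, and $\|\partial^a\Sigma_\theta\|\le C_0$ for $|a|\le3$.
\item[(A3)] $Y_i$ takes values in a set $\mathcal Y_i\subset\{0,1,2,\dots\}$. For $y\in\mathcal Y_i$, the function $\log g_{i,\theta}(y\mid w)$ is finite, concave in $w$, and $C^3$ in $\theta$. For $1\le|a|\le3$ and every $q\ge1$,
\[
|\partial^a\log g_{i,\theta}(y\mid w)|\le C_0(1+y)^{C_0}e^{C_0|w|},\qquad
\sum_y y^q g_{i,\theta}(y\mid w)\le C_qe^{C_q|w|}.
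\]
\end{itemize}
\end{assumption}

The log-likelihood itself is not assumed to be concave in $\theta$.

\subsection{Short range dependence and identifiability}
Call a matrix $M$ \emph{$b$-banded} if $M_{ij}=0$ whenever $|s_i-s_j|_\infty>b$. For two discrete laws let $\aff(P,P')=\sum_y\sqrt{P(y)P'(y)}$. Given a radius $r$, let $P_\theta^{(i)}$ be the law of $(Y_j:|s_j-s_i|_\infty\le r)$, and put
\[
H_i^2(\theta,\theta')=1-\aff\big(P^{(i)}_\theta,P^{(i)}_{\theta'}\big).
\]

\begin{assumption}\
\begin{itemize}
\item[(A4)] For every $\varepsilon>0$ there is $b$, not depending on $n$ or $\theta$, such that $\Sigma_\theta$ and each of its first partial derivatives are within $\varepsilon$, in operator norm, of a symmetric $b$-banded matrix.
\item[(A5)] There are $r$, $n_0$ and $c_0>0$ such that $\sum_iH_i^2(\theta,\theta')\ge c_0n|\theta-\theta'|^2$ for all $\theta,\theta'\in O$ and $n\ge n_0$.
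\end{itemize}
\end{assumption}

\begin{remark}
Assumption (A4) imposes no rate. For a stationary series it follows from continuity of the spectral density and its $\theta$-derivatives, so the covariances need not be absolutely summable. For spatial data it holds, by the row sum bound on $\|\cdot\|$, if the entries of the matrices involved are at most $C(1+|s_i-s_j|)^{-d-\delta}$ in absolute value for some $\delta>0$. Assumption (A5) says that windows of a fixed size identify $\theta$. It is checked in Section 6.
\end{remark}

\subsection{Preliminary results}

\begin{theorem}[Brascamp and Lieb (1976)]\label{th:BL}
Let $W$ have density proportional to $\exp\{-|w|^2/(2C_0)-V(w)\}$ on $\R^n$, with $V$ convex. Then $\Var f(W)\le C_0\,\E|\nabla f(W)|^2$ for every $C^1$ function $f$ with bounded gradient.
\end{theorem}

By (A2) and (A3), this applies to the conditional law of $W$ given $Y=y$, for every $y$.

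\begin{theorem}[Chen, Dafnis and Paouris (2015), Theorem 1]\label{th:CDP}
Let $G$ be a centered Gaussian vector with covariance $T$, split into subvectors $G_B$ with covariances $T_{BB}$. If $T\le\kappa\,\mathrm{diag}(T_{BB})$, then
$\E\prod_Bf_B(G_B)\le\prod_B(\E f_B(G_B)^\kappa)^{1/\kappa}$ for all nonnegative measurable $f_B$.
\end{theorem}

\begin{lemma}\label{lm:dec}
Let the largest eigenvalue of $T$ be at most $\kappa$ times the smallest. Suppose that, given $G$, the variables $Y_B$ are independent and the law of $Y_B$ depends only on $G_B$. Let $f_B$ be a function of $(G_B,Y_B)$. Then
\[
\text{\rm(a)}\ \ \E\prod_Bf_B\le\prod_B(\E f_B^\kappa)^{1/\kappa}\ \text{ if all } f_B\ge0,
\qquad
\text{\rm(b)}\ \ \Var\sum_Bf_B\le\kappa\sum_B\Var f_B .
\]
\end{lemma}

\begin{proof}
The eigenvalue condition gives $T\le\kappa\,\mathrm{diag}(T_{BB})$. For (a), condition on $G$, then use Theorem \ref{th:CDP} and Jensen's inequality. For (b), it suffices to treat bounded centered $f_B$. Apply (a) to $1+tf_B$ and let $t\to0$. The terms of order $t^2$ give $2\sum_{B<B'}\E f_Bf_{B'}\le(\kappa-1)\sum_B\E f_B^2$.
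\end{proof}

\section{Local asymptotic normality}

In this section (A1)--(A4) are in force. Fix any sequence $\theta_n\in\Theta$ and any bounded sequence $h=h_n\in\R^p$. Probabilities are taken under $\theta_n$, which is dropped from the notation. Put
\[
\Lambda_n(u)=\exp\{\ell_n(\theta_n+u/\sqrt n)-\ell_n(\theta_n)\}.
\]
The argument has three steps.
\begin{enumerate}
\item The complete data $(W,Y)$ have an asymptotically normal score $S_n$.
\item Given $Y$, the law of $S_n$ is asymptotically normal with a nonrandom variance.
\item These two facts force the score of $Y$ to be normal, and give LAN.
\end{enumerate}

\subsection{The complete data}
Let $\ell_n^c$ be the log-likelihood of $(W,Y)$. Write $Q=\Sigma^{-1}$, $A=Q(\sum_jh_j\partial_j\Sigma)Q$ and $\eta_i=h^\top\nabla_\theta\log g_{i,\theta_n}(Y_i\mid W_i)$. Then
\begin{equation}\label{eq:S}
S_n:=\frac{h^\top\nabla\ell^c_n(\theta_n)}{\sqrt n}
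=\frac1{\sqrt n}\Big\{\tfrac12\big(W^\top AW-\tr A\Sigma\big)+\sum_i\eta_i\Big\}.
\end{equation}
Define
\[
J_n=\Var S_n,\qquad M_n=\E[S_n\mid Y],\qquad v_n=\E(S_n-M_n)^2 .
\]

\begin{lemma}\label{lm:complete}
{\rm(a)} The function $\ell_n$ is $C^1$ on $O$, and $\nabla\ell_n(\theta)=\E_\theta[\nabla\ell_n^c(\theta)\mid Y]$. Hence $M_n=h^\top\Delta_n$ and $h^\top I_nh=J_n-v_n$.

{\rm(b)} $J_n\le C$, and $\sup_n\sup_{\theta\in O}\E_\theta|\Delta_n(\theta)|^q<\infty$ for every $q$.

{\rm(c)} $\E e^{\mathrm itS_n}-e^{-t^2J_n/2}\to0$ for every real $t$, and
\[
\ell_n^c(\theta_n+h/\sqrt n)-\ell_n^c(\theta_n)=S_n-J_n/2+o_p(1).
\]
\end{lemma}
\begin{proof} See Appendix. \end{proof}

\subsection{Whitening by conditioning}
Suppose that we also observed $X=\Gamma^{1/2}W+\zeta$, where $\Gamma\ge0$ and $\zeta\sim\mathcal N(0,\Id)$ is independent of $(W,Y)$. With $U=\Gamma^{1/2}X$, the density of $W$ given $(Y,X)$ is proportional to
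\begin{equation}\label{eq:post}
\exp\{-\tfrac12w^\top(Q+\Gamma)w+w^\top U\}\prod_ig_i(Y_i\mid w_i).
\end{equation}
If $Q+\Gamma$ is block diagonal, this is a product over the blocks. The first lemma supplies many such matrices $\Gamma$ with a bounded sum. The second shows that one of them must then be almost uninformative.

For a partition $\mathcal P_l$ of the sites, let $[M]_l$ be the matrix $M$ with all entries between different blocks set to zero.

\begin{lemma}\label{lm:blocks}
Let $0<\varepsilon<1$ and $L=\lceil1/\varepsilon\rceil$. There are partitions $\mathcal P_1,\dots,\mathcal P_L$ into blocks of at most $C_\varepsilon$ sites, and symmetric matrices $\Gamma_1,\dots,\Gamma_L$, such that $Q+\Gamma_l$ is block diagonal for $\mathcal P_l$ and
\[
\Gamma_l\ge\varepsilon\Id,\qquad\Big\|\sum_l\Gamma_l\Big\|\le C,\qquad\sum_l\|A-[A]_l\|_F^2\le Cn .
\]
Here $C$ does not depend on $\varepsilon$.
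\end{lemma}
\begin{proof} See Appendix. \end{proof}

\begin{lemma}\label{lm:side}
Let $W$ satisfy the conclusion of Theorem \ref{th:BL}. Let $X_l=\Gamma_l^{1/2}W+\zeta_l$ for $1\le l\le L$, with $\zeta_l\sim\mathcal N(0,\Id)$ independent of $W$. Then every square integrable function $S$ of $W$ satisfies
\[
\sum_l\Var\big(\E[S\mid X_l]\big)\le C_0\Big\|\sum_l\Gamma_l\Big\|\Var S .
\]
\end{lemma}

\begin{proof}
Let $f_l$ be bounded, and put $\bar f_l(w)=\E f_l(\Gamma_l^{1/2}w+\zeta_l)$. Differentiating the Gaussian density gives
\[
\nabla\bar f_l(w)=\Gamma_l^{1/2}a_l(w),\qquad a_l(w)=\E\big[\zeta_lf_l(\Gamma_l^{1/2}w+\zeta_l)\big].
\]
The coordinates of $\zeta_l$ are orthonormal, so $\E|a_l(W)|^2\le\E f_l(X_l)^2$ by Bessel's inequality. Also $|\sum_l\Gamma_l^{1/2}a_l|^2\le\|\sum_l\Gamma_l\|\sum_l|a_l|^2$. Therefore
\[
\Cov\Big(S,\sum_lf_l(X_l)\Big)^2=\Cov\Big(S,\sum_l\bar f_l(W)\Big)^2
\le\Var S\cdot C_0\Big\|\sum_l\Gamma_l\Big\|\sum_l\E f_l(X_l)^2 .
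\]
The inequality between the two ends extends to square integrable $f_l$ by approximation. Take $f_l(X_l)=\E[S\mid X_l]-\E S$. Then the covariance on the left and the last sum on the right both equal $\sum_l\Var\E[S\mid X_l]$.
\end{proof}

\begin{theorem}\label{th:cclt}
Assume (A1)--(A4). Uniformly over functions $\psi$ whose first three derivatives are bounded by one,
\[
\E\Big|\,\E[\psi(S_n)\mid Y]-\E_N\psi(M_n+\sqrt{v_n}\,N)\Big|\to0 .
\]
\end{theorem}
\begin{proof} See Appendix. \end{proof}

\subsection{The observed data}

\begin{theorem}\label{th:lan}
Assume (A1)--(A4). Then $\|I_n\|\le C$, and
\begin{equation}\label{eq:lan}
\log\Lambda_n(h)=h^\top\Delta_n-\tfrac12h^\top I_nh+o_p(1).
\end{equation}
Along any subsequence on which $I_n\to I$, we have $\Delta_n\overset d\to\mathcal N(0,I)$.
\end{theorem}
\begin{proof} See Appendix. \end{proof}

\section{Validity of likelihood inference}

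\subsection{The maximum likelihood estimator}
We first turn the local condition (A5) into a statement about the whole sample.

\begin{lemma}\label{lm:aff}
Assume (A1)--(A3) and (A5). Then $\aff(P_\theta,P_{\theta'})\le e^{-cn|\theta-\theta'|^2}$ for all $\theta,\theta'\in O$ and $n\ge n_0$.
\end{lemma}

\begin{proof}
By (A1), each window in (A5) meets at most $C$ others. So the windows can be sorted into $C+1$ families, each consisting of disjoint windows. One family $\mathcal J$ has $\sum_{i\in\mathcal J}H_i^2\ge cn|\theta-\theta'|^2$. Put $\kappa=C_0^2$ and
\[
F=\prod_{i\in\mathcal J}\big(dP^{(i)}_{\theta'}/dP_\theta^{(i)}\big)^{1/(2\kappa)} .
\]
By Lemma \ref{lm:dec}(a), both $\E_\theta F$ and $\E_{\theta'}F^{-1}$ are at most $\prod_{i\in\mathcal J}(1-H_i^2)^{1/\kappa}$. By the Cauchy--Schwarz inequality, $\aff(P_\theta,P_{\theta'})\le(\E_\theta F\cdot\E_{\theta'}F^{-1})^{1/2}$.
\end{proof}

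\begin{lemma}\label{lm:info}
Assume (A1)--(A5). For large $n$, $c\,\Id\le I_n(\theta)\le C\,\Id$ for all $\theta\in\Theta$. If $\theta_n,\theta_n'\in\Theta$ and $\theta_n'-\theta_n=O(n^{-1/2})$, then $I_n(\theta_n')-I_n(\theta_n)\to0$.
\end{lemma}
\begin{proof} See Appendix. \end{proof}

\begin{theorem}\label{th:mle}
Assume (A1)--(A5).

{\rm(a)} For all large $n$, all $\theta\in\Theta$ and all $x>0$,
\[
P_\theta\big(\sqrt n\,|\widehat\theta_n-\theta|>x\big)\le Ce^{-cx^2}.
\]

{\rm(b)} Let $\theta_n$ stay in a compact subset of the interior of $\Theta$. Under $\theta_n$, we have $\sqrt n(\widehat\theta_n-\theta_n)=I_n(\theta_n)^{-1}\Delta_n(\theta_n)+o_p(1)$, and
\[
\sqrt n\,I_n(\theta_n)^{1/2}(\widehat\theta_n-\theta_n)\overset d\to\mathcal N(0,\Id)
\]
with convergence of all moments. The same holds with $I_n(\widehat\theta_n)$ in place of $I_n(\theta_n)$.

{\rm(c)} In the setting of {\rm(b)}, $2\{\ell_n(\widehat\theta_n)-\ell_n(\theta_n)\}\overset d\to\chi^2_p$.
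\end{theorem}
\begin{proof} See Appendix. \end{proof}

\begin{remark}
The estimator is efficient. Fix an interior $\theta$ and any subsequence on which $I_n(\theta)\to I$. Theorem \ref{th:lan} is then LAN in the classical sense. So the H\'ajek--Le Cam local asymptotic minimax bound is the risk of $\mathcal N(0,I^{-1})$; see Ibragimov and Has'minskii (1981, Ch.~II). By part (b) and Lemma \ref{lm:info}, $\widehat\theta_n$ attains this bound for every continuous bowl-shaped loss of polynomial growth.
\end{remark}

\subsection{Bayes and bootstrap procedures}

\begin{theorem}\label{th:boot}
Assume (A1)--(A5), and let the true $\theta$ be an interior point of $\Theta$.

{\rm(a)} Take a prior on $\Theta$ with a bounded density that is continuous and positive at $\theta$. The total variation distance between the posterior and $\mathcal N(\widehat\theta_n,(nI_n(\theta))^{-1})$ tends to zero in probability.

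{\rm(b)} With $P^*$ the bootstrap probability in Algorithm 1,
\[
\sup_{x\in\R^p}\Big|P^*\big(\sqrt n(\widehat\theta_n^*-\widehat\theta_n)\le x\big)-P_\theta\big(\sqrt n(\widehat\theta_n-\theta)\le x\big)\Big|\overset P\to0 ,
\]
and the coverage of the interval in Algorithm 1 tends to $1-a$.
\end{theorem}
\begin{proof} See Appendix. \end{proof}

\section{Examples}

\subsection{Gaussian copula models}
Let $f_{i,\theta}$ be the mass function of $F_{i,\theta}$. Suppose its support is $\{0,\dots,K_i\}$, where $1\le K_i\le\infty$ does not depend on $\theta$.

\begin{assumption}\
\begin{itemize}
\item[(A6)] $f_{i,\theta}(k)$ is $C^3$ in $\theta$. There are $k_0$ and $\rho<1$ such that, on the support,
\[
|\partial^a\log f_{i,\theta}(k)|\le C(1+k)^C\quad(0\le|a|\le3),\qquad f_{i,\theta}(k+1)\le\rho f_{i,\theta}(k)\quad(k\ge k_0).
\]
\item[(A7)] For some $r$, all large $n$ and all $\theta,\theta'\in O$,
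\[
\sum_i\|f_{i,\theta}-f_{i,\theta'}\|_{\ell^1}^2+\sum_{|s_i-s_j|_\infty\le r}(R_{\theta,ij}-R_{\theta',ij})^2\ge cn|\theta-\theta'|^2 .
\]
\end{itemize}
\end{assumption}

The Bernoulli, ordinal, Poisson and negative binomial families satisfy (A6) when their parameters stay in compact subsets of their open ranges and have bounded $\theta$-derivatives up to order three.

\begin{theorem}\label{th:cop}
In model \eqref{eq:cop}, assume (A1), (A6) and (A7), and let $R_\theta$ satisfy (A2) and (A4). Then Theorems \ref{th:lan}, \ref{th:mle} and \ref{th:boot} hold.
\end{theorem}
\begin{proof} See Appendix. \end{proof}

\begin{corollary}\label{co:ts}
In model \eqref{eq:cop}, let $s_i=i$ and $\theta=(\beta,\alpha)$, and let $Z$ be stationary with spectral density $\mathfrak f_\alpha$. For $\theta$ in a neighbourhood of $\overline O$, suppose that:
\begin{enumerate}
\item[\rm(i)] $\mathfrak f_\alpha(\lambda)$ is positive, and it and its $\alpha$-derivatives up to order three are continuous in $(\alpha,\lambda)$;
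\item[\rm(ii)] $\alpha\mapsto\mathfrak f_\alpha$ is injective and has linearly independent partial derivatives;
\item[\rm(iii)] either $\beta$ parametrizes a common marginal law on $\{0,\dots,K\}$ by its probabilities, all positive; or the marginals are Bernoulli with mean $\Phi(x_i^\top\beta)$ or Poisson with mean $e^{x_i^\top\beta}$, where the $x_i$ are bounded and $n^{-1}\sum_ix_ix_i^\top\ge c\,\Id$ for large $n$.
\end{enumerate}
Then Theorems \ref{th:lan}, \ref{th:mle} and \ref{th:boot} hold.
\end{corollary}

\begin{proof}
The eigenvalues of a Toeplitz matrix lie between the extremes of its symbol, so (i) gives (A2). Fej\'er means converge uniformly on equicontinuous families and are symbols of banded matrices, so (i) gives (A4) as well. Condition (iii) gives (A6), and bounds the first sum in (A7) below by $cn|\beta-\beta'|^2$.

It remains to find $r$ such that the autocorrelations up to lag $r$ differ by at least $c|\alpha-\alpha'|$. If there were none, we could choose $\alpha_r\ne\alpha_r'$ for which this difference is $o(|\alpha_r-\alpha_r'|)$ as $r\to\infty$. A subsequential limit would give either two distinct parameters with the same autocorrelations, or a unit direction in which every autocorrelation has zero derivative. Both contradict (ii).
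\end{proof}

\subsection{Poisson models with latent Gaussian effects}

\begin{theorem}\label{th:pois}
Let $\theta=(\beta,\alpha)$ and $W\sim\mathcal N(0,\Sigma_\alpha)$. Given $W$, let the $Y_i$ be independent Poisson variables with means $\exp(x_i^\top\beta+W_i)$, where the $x_i$ are bounded. Assume (A1), (A2) and (A4). Suppose that for some $r$ and all large $n$,
\[
\frac1n\sum_ix_ix_i^\top\ge c\,\Id,\qquad\sum_{|s_i-s_j|_\infty\le r}(\Sigma_{\alpha,ij}-\Sigma_{\alpha',ij})^2\ge cn|\alpha-\alpha'|^2\quad\text{on }O .
\]
Then Theorems \ref{th:lan}, \ref{th:mle} and \ref{th:boot} hold.
\end{theorem}

\begin{proof}
Here $\log g_{i,\theta}(y\mid w)=y(x_i^\top\beta+w)-e^{x_i^\top\beta+w}-\log y!$, so (A3) holds. For $j\ne i$,
\begin{gather*}
\log\E Y_i=x_i^\top\beta+\tfrac12\Sigma_{ii},\qquad\log\E Y_i(Y_i-1)=2x_i^\top\beta+2\Sigma_{ii},\\
\log\E Y_iY_j=\log\E Y_i+\log\E Y_j+\Sigma_{ij}.
\end{gather*}
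These moments stay in a compact subset of $(0,\infty)$, so $x_i^\top\beta$, $\Sigma_{ii}$ and $\Sigma_{ij}$ are Lipschitz functions of them. For any statistic $T$ of the $i$th window, the Cauchy--Schwarz inequality gives $|\E_\theta T-\E_{\theta'}T|\le2H_i(\E_\theta T^2+\E_{\theta'}T^2)^{1/2}$. Thus $|x_i^\top(\beta-\beta')|$ and $|\Sigma_{\alpha,ij}-\Sigma_{\alpha',ij}|$ are at most $CH_i$ for all $j$ in that window. Squaring and summing gives (A5).
\end{proof}

\subsection{Limits of the theory}
For directly observed Gaussian data, eigenvalue bounds such as (A2) are enough for LAN. For discrete data they are not.

\begin{theorem}\label{th:counter}
There is a binary model \eqref{eq:cop} that satisfies (A1)--(A3) and (A5), but for which the expansion \eqref{eq:lan} fails.
\end{theorem}
\begin{proof} See Appendix. \end{proof}

Our results do not cover long memory, sampling in a fixed bounded domain, or observation laws that fail to be log-concave in the latent variable. They concern the exact likelihood, and the error of its numerical approximation is not studied here.

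\section{Appendix}

We use Lindeberg's replacement inequality. If $e_1,\dots,e_m$ are independent and centered with total variance $V$, and $|\psi'''|\le1$, then for every $x$,
\begin{equation}\label{eq:lind}
\Big|\E\psi\Big(x+\sum_ke_k\Big)-\E_N\psi(x+\sqrt V\,N)\Big|\le\sum_k\E|e_k|^3 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lm:complete}]
Put $\bar\eta_i=C_0(1+Y_i)^{C_0}e^{C_0|W_i|}$. By (A2) and (A3), each moment of $\bar\eta_i$ is bounded uniformly in $n$, $i$ and $\theta$. By (A3), for fixed $w$ and $|a|\le2$ the series $\sum_y\partial^ag_{i,\theta}(y\mid w)$ converges uniformly in $\theta$. So the identity $\sum_yg_{i,\theta}(y\mid w)=1$ can be differentiated twice. It follows that the $\eta_i$ are independent and centered given $W$, and that $\E\nabla^2\ell_n^c=-\Var\nabla\ell_n^c$.

(a) Fix $y$ and $n$. Since $g_{i,\theta}\le1$, the $\theta$-gradient of the joint density of $(W,Y)$ at $(w,y)$ is bounded, uniformly in $\theta$, by a multiple of $\exp\{C|w|-|w|^2/(2C_0)\}$. We may therefore differentiate under the integral over $w$, which gives the formula for $\nabla\ell_n$. The rest is the law of total variance.

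(b) After whitening $W$ and rotating, the quadratic term in \eqref{eq:S} becomes $\frac12\sum_k\mu_k(\xi_k^2-1)$. Here the $\xi_k$ are independent standard normals, and the $\mu_k$ are the eigenvalues of $\Sigma^{1/2}A\Sigma^{1/2}$, which are bounded. Apply the Marcinkiewicz--Zygmund inequality to this sum, and conditionally on $W$ to $\sum_i\eta_i$. This bounds every moment of $S_n$, uniformly over $\theta\in O$. By (a) and Jensen's inequality, the bounds pass to $\Delta_n$.

(c) By Lemma \ref{lm:dec}(b), $n^{-1}\sum_i\E[\eta_i^2\mid W_i]$ has variance $O(1/n)$. Call its mean $\tau_n$. Applying \eqref{eq:lind} conditionally on $W$ gives
\[
\E\big[e^{\mathrm it\sum_i\eta_i/\sqrt n}\mid W\big]-e^{-t^2\tau_n/2}\to0\quad\text{in }L^1 .
\]
Now apply \eqref{eq:lind} to the quadratic term. Its normalized variance is $J_n-\tau_n$, so the first claim follows.

Next, $h^\top\nabla^2\ell_n^c(\theta_n)h$ has mean $-nJ_n$. It is the sum of a constant, a quadratic form in $W$ whose matrix has bounded norm, and single-site terms bounded by $C\bar\eta_i$. Its variance is thus $O(n)$, again by Lemma \ref{lm:dec}(b). The third derivatives of $\ell_n^c$ are bounded on $O$ by $C(n+|W|^2+\sum_i\bar\eta_i)=O_p(n)$. Taylor's formula gives the second claim.
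\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:blocks}]
The function $1/x$ is a uniform limit of polynomials on $[C_0^{-1},C_0]$, and products of banded matrices are banded. So (A2) and (A4) give an integer $b=b(\varepsilon)$ and symmetric $b$-banded matrices $Q'$ and $A'$ with $\|Q-Q'\|\le\varepsilon$ and $\|A-A'\|\le\varepsilon$. Put $C_1=C_0+1$, so that $\|Q'\|\le C_1$.

For $1\le l\le L$, let $\mathcal P_l$ group the sites according to the cubes
\[
lb(1,\dots,1)+Lb\,\big(z+[0,1)^d\big),\qquad z\in\mathbb Z^d .
\]
Each block has at most $C_0(Lb)^d$ sites. Call site $i$ \emph{$l$-exposed} if some site within $\ell^\infty$-distance $b$ of it lies in another block of $\mathcal P_l$. In that case, for some coordinate $k$, the interval $(s_{ik}-b,s_{ik}+b]$ contains a point of $lb+Lb\mathbb Z$. This interval contains exactly two multiples of $b$, so a site is $l$-exposed for at most $2d$ values of $l$. If $\Pi_l$ is the coordinate projection onto the $l$-exposed sites, then
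\[
\sum_l\Pi_l\le2d\,\Id .
\]

For a $b$-banded matrix $M$ we have $M-[M]_l=\Pi_l(M-[M]_l)\Pi_l$, and this matrix has norm at most $2\|M\|$. Hence $-2C_1\Pi_l\le[Q']_l-Q'\le2C_1\Pi_l$. Define
\[
\Gamma_l=[Q']_l+2C_1\Pi_l+2\varepsilon\Id-Q .
\]
Then $Q+\Gamma_l$ is block diagonal, and $\varepsilon\Id\le\Gamma_l\le4C_1\Pi_l+3\varepsilon\Id$. Since $L\varepsilon\le2$, we get $\|\sum_l\Gamma_l\|\le8dC_1+6$.

Finally,
\[
\|A-[A]_l\|_F^2\le2\|A'-[A']_l\|_F^2+2\|A-A'\|_F^2\le8\|A'\|^2\tr\Pi_l+2\varepsilon^2n .
\]
The sum of the right side over $l$ is at most $Cn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cclt}]
Fix $\varepsilon\in(0,1)$ and take the objects of Lemma \ref{lm:blocks}. Let $X_l=\Gamma_l^{1/2}W+\zeta_l$, with $\zeta_l\sim\mathcal N(0,\Id)$ independent of $(W,Y)$.

\emph{Step 1: choice of $l$.} Given $Y$, the score $S_n$ is a function of $W$, and Theorem \ref{th:BL} applies to $W$. Use Lemma \ref{lm:side} conditionally on $Y$ and take expectations:
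\[
\sum_l\big\|\E[S_n\mid Y,X_l]-M_n\big\|_2^2\le Cv_n\le C .
\]
Let $S_{n,l}$ be defined by \eqref{eq:S} with $[A]_l$ in place of $A$. The formula for the variance of a Gaussian quadratic form gives
\[
\sum_l\|S_n-S_{n,l}\|_2^2\le\frac{C_0^2}{2n}\sum_l\|A-[A]_l\|_F^2\le C .
\]
Since $L\ge1/\varepsilon$, there is a nonrandom $l$ whose terms in both sums are at most $C\varepsilon$. Fix it, and write $X=X_l$, $\Gamma=\Gamma_l$, $\widetilde S=S_{n,l}$ and
\[
\widetilde M=\E[\widetilde S\mid Y,X],\qquad\widetilde V=\Var(\widetilde S\mid Y,X).
\]
Conditional expectation contracts $L^2$, so
\begin{equation}\label{eq:close}
\|S_n-\widetilde S\|_2+\|M_n-\widetilde M\|_2\le C\sqrt\varepsilon .
\end{equation}
Since $\sqrt{v_n}=\|S_n-M_n\|_2$ and $(\E\widetilde V)^{1/2}=\|\widetilde S-\widetilde M\|_2$, it follows that
\begin{equation}\label{eq:closev}
\big|\sqrt{v_n}-(\E\widetilde V)^{1/2}\big|\le C\sqrt\varepsilon .
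\end{equation}

\emph{Step 2: conditional normality.} We have $\widetilde S=n^{-1/2}\sum_{B\in\mathcal P_l}T_B$, where $T_B$ is a function of $(W_B,Y_B)$ and $\E T_B^4\le C_\varepsilon$. There are at most $n$ blocks. By \eqref{eq:post}, given $(Y,X)$ the vectors $W_B$ are independent, and the law of $W_B$ depends only on $(Y_B,U_B)$, where $U=\Gamma^{1/2}X$. Applying \eqref{eq:lind} conditionally on $(Y,X)$ gives
\begin{equation}\label{eq:step2}
\E\Big|\E[\psi(\widetilde S)\mid Y,X]-\E_N\psi\big(\widetilde M+\widetilde V^{1/2}N\big)\Big|\le C_\varepsilon n^{-1/2}.
\end{equation}

\emph{Step 3: the conditional variance concentrates.} We have $\widetilde V=n^{-1}\sum_BV_B$, where $V_B=\Var(T_B\mid Y,X)$ is a function of $(Y_B,U_B)$ and $\E V_B^2\le\E T_B^4\le C_\varepsilon$. Now
\[
\begin{pmatrix}W\\U\end{pmatrix}=\begin{pmatrix}\Id&0\\\Gamma&\Id\end{pmatrix}\begin{pmatrix}W\\\Gamma^{1/2}\zeta_l\end{pmatrix},\qquad\varepsilon\Id\le\Gamma\le C\,\Id .
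\]
So $(W,U)$ is Gaussian, and the ratio of the extreme eigenvalues of its covariance is at most $C_\varepsilon$. Lemma \ref{lm:dec}(b), with $G_B=(W_B,U_B)$, gives $\Var\widetilde V\le C_\varepsilon/n$. Since $|\sqrt x-\sqrt y|\le|x-y|^{1/2}$,
\begin{equation}\label{eq:step3}
\E\big|\widetilde V^{1/2}-(\E\widetilde V)^{1/2}\big|\le C_\varepsilon n^{-1/4}.
\end{equation}

\emph{Step 4: removing $X$.} As $|\psi'|\le1$, the bounds \eqref{eq:close}--\eqref{eq:step3} combine to give
\[
\E\Big|\E[\psi(S_n)\mid Y,X]-\E_N\psi(M_n+\sqrt{v_n}\,N)\Big|\le C\sqrt\varepsilon+C_\varepsilon n^{-1/4}.
\]
The second term inside the absolute value is a function of $Y$. By Jensen's inequality, the same bound holds with $\E[\psi(S_n)\mid Y]$ as the first term. Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lan}]
The bound on $I_n$ follows from Lemma \ref{lm:complete}(b). Theorem \ref{th:cclt}, applied to multiples of $\cos tx$ and $\sin tx$, gives
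\[
\E e^{\mathrm itS_n}=e^{-t^2v_n/2}\,\E e^{\mathrm itM_n}+o(1).
\]
Since $v_n$ is bounded, Lemma \ref{lm:complete} yields $\E e^{\mathrm ith^\top\Delta_n}=e^{-t^2h^\top I_nh/2}+o(1)$. This holds for every $h$, which proves the last assertion.

For \eqref{eq:lan} we may pass to a subsequence on which $J_n\to J$. Let $\Lambda_n^c$ be the complete-data likelihood ratio of $\theta_n+h/\sqrt n$ to $\theta_n$. Then $\E\Lambda_n^c=1$ and $\Lambda_n(h)=\E[\Lambda_n^c\mid Y]$. For $K>0$ put
\[
\psi_K(x)=K\big(1-\exp(-e^x/K)\big).
\]
This function and its first three derivatives are bounded, and $\psi_K(x)\uparrow e^x$ as $K\to\infty$. By Lemma \ref{lm:complete}(c),
\[
\E\big|\Lambda_n^c-\psi_K(\log\Lambda_n^c)\big|=1-\E\psi_K(\log\Lambda_n^c)\to\delta_K:=1-\E_N\psi_K(\sqrt J\,N-J/2),
\]
and $\delta_K\to0$ by monotone convergence. The same lemma gives $\psi_K(\log\Lambda_n^c)-\psi_K(S_n-J_n/2)\to0$ in $L^1$. Condition on $Y$ and use Theorem \ref{th:cclt}:
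\[
\limsup_n\E\big|\Lambda_n(h)-\E_N\psi_K(M_n+\sqrt{v_n}\,N-J_n/2)\big|\le\delta_K .
\]
As $K\to\infty$, the second term inside the absolute value tends to $\exp\{M_n-(J_n-v_n)/2\}$. This convergence is uniform for bounded $M_n$, $v_n$ and $J_n$. Since $M_n$ is tight,
\[
\Lambda_n(h)=\exp\{M_n-\tfrac12h^\top I_nh\}+o_p(1).
\]
The exponential is bounded away from zero in probability, so we may take logarithms.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:info}]
Let $\theta_n\in\Theta$, let $u_n$ be bounded, and fix $h$. Pass to a subsequence on which $u_n\to u$ and $I_n(\theta_n)\to I$. By Theorem \ref{th:lan}, $\Lambda_n(u_n)$ and $\Lambda_n(u_n+h)$ converge jointly in law to $\Lambda(u)$ and $\Lambda(u+h)$, where $\Lambda(u)=\exp(u^\top\Delta-u^\top Iu/2)$ and $\Delta\sim\mathcal N(0,I)$. All these variables are nonnegative with mean one, so both sequences are uniformly integrable. Hence
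\begin{equation}\label{eq:afflim}
\aff\big(P_{\theta_n+u_n/\sqrt n},P_{\theta_n+(u_n+h)/\sqrt n}\big)\to\E\sqrt{\Lambda(u)\Lambda(u+h)}=e^{-h^\top Ih/8}.
\end{equation}
Lemma \ref{lm:aff} gives $h^\top Ih\ge8c|h|^2$. Since $\theta_n$ was arbitrary, the uniform lower bound follows. The upper bound is in Theorem \ref{th:lan}.

For the second claim, take $u_n=\sqrt n(\theta_n'-\theta_n)$ and a further subsequence on which $I_n(\theta_n')\to I'$. Apply \eqref{eq:afflim} with base point $\theta_n'$ and zero shift. The same affinity then tends to $e^{-h^\top I'h/8}$. So $I'=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mle}]
Let $\theta_n\in\Theta$ be the true value. Put $\mathcal U_n=\sqrt n(\Theta-\theta_n)$ and $\widehat u=\sqrt n(\widehat\theta_n-\theta_n)$. Fix an integer $m>p$. Morrey's inequality states that, on a unit cube $D\subset\R^p$, the supremum and the H\"older seminorm of order $1-p/m$ of a $C^1$ function $\lambda$ are at most $C(\int_D|\lambda|^m+|\nabla\lambda|^m)^{1/m}$. We apply it to $\lambda_n=\Lambda_n^{1/(2m)}$ on the lattice unit cubes that meet $\mathcal U_n$. For large $n$ these cubes lie in $\sqrt n(O-\theta_n)$.

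By Lemma \ref{lm:aff}, $\E\lambda_n(u)^m=\E\Lambda_n(u)^{1/2}\le e^{-c|u|^2}$. Write $\Delta(u)=\Delta_n(\theta_n+u/\sqrt n)$. Two applications of the Cauchy--Schwarz inequality give
\[
\E|\nabla\lambda_n(u)|^m\le\E\big[\Lambda_n(u)^{1/2}|\Delta(u)|^m\big]
\le\big(\E\Lambda_n(u)^{1/2}\big)^{1/2}\big(\E\big[\Lambda_n(u)|\Delta(u)|^{4m}\big]\big)^{1/4}.
\]
The last expectation is a moment of the score under its own parameter, so it is bounded by Lemma \ref{lm:complete}(b). Thus $\E|\nabla\lambda_n(u)|^m\le Ce^{-c|u|^2}$. Summing over the cubes $D$ that meet $\mathcal U_n\cap\{|u|>x\}$,
\begin{equation}\label{eq:tail}
\E\sum_D\sup_D\Lambda_n^{1/2}\le Ce^{-cx^2}.
\end{equation}
Since $\Lambda_n(\widehat u)\ge1$, Markov's inequality proves (a).

Now let $\theta_n$ be as in (b), so that $\mathcal U_n$ eventually contains any given ball. The H\"older bound shows that $\lambda_n$ is stochastically equicontinuous on each ball. So is $\exp\{(u^\top\Delta_n-u^\top I_nu/2)/(2m)\}$, which is also bounded away from zero there in probability. By \eqref{eq:lan}, the difference of these two processes tends to zero in probability at each $u$, and therefore uniformly on balls. Taking logarithms,
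\begin{equation}\label{eq:ulan}
\sup_{|u|\le x}\big|\log\Lambda_n(u)-u^\top\Delta_n+\tfrac12u^\top I_nu\big|=o_p(1)\quad\text{for every }x .
\end{equation}
Put $\widetilde u=I_n^{-1}\Delta_n$. Both $\widehat u$ and $\widetilde u$ are tight, by (a) and Lemma \ref{lm:info}. With probability tending to one,
\[
0\le\log\Lambda_n(\widehat u)-\log\Lambda_n(\widetilde u)=-\tfrac12(\widehat u-\widetilde u)^\top I_n(\widehat u-\widetilde u)+o_p(1).
\]
Hence $\widehat u=\widetilde u+o_p(1)$. Theorem \ref{th:lan} gives $I_n^{-1/2}\Delta_n\overset d\to\mathcal N(0,\Id)$, and (a) gives convergence of moments. By (a) and Lemma \ref{lm:info}, $I_n(\widehat\theta_n)$ is bounded and $I_n(\widehat\theta_n)-I_n(\theta_n)=o_p(1)$. This proves (b). Finally, $2\log\Lambda_n(\widehat u)=\Delta_n^\top I_n^{-1}\Delta_n+o_p(1)$ by \eqref{eq:ulan}, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:boot}]
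(a) Let $\pi$ be the prior density, extended by zero outside $\Theta$. The posterior density of the local parameter $u$ is proportional to $\Lambda_n(u)\pi(\theta+u/\sqrt n)$. With the cubes of \eqref{eq:tail},
\[
\int_{\mathcal U_n\cap\{|u|>x\}}\Lambda_n(u)\,du\le\Big(\sum_D\sup_D\Lambda_n^{1/2}\Big)^2 .
\]
This tends to zero in probability as $x\to\infty$, uniformly in large $n$. Together with \eqref{eq:ulan} and Lemma \ref{lm:info}, it gives
\[
\int\Big|\Lambda_n(u)\pi(\theta+u/\sqrt n)-\pi(\theta)e^{u^\top\Delta_n-u^\top I_nu/2}\Big|\,du\overset P\to0 .
\]
The integral of the second term is bounded away from zero. After normalization, that term is the $\mathcal N(\widetilde u,I_n^{-1})$ density. Since $\widetilde u-\widehat u=o_p(1)$, part (a) follows.

(b) Theorem \ref{th:mle}(b) holds along arbitrary sequences. So, uniformly over $\theta'$ in a small closed ball about $\theta$, the Kolmogorov distance between the law of $\sqrt n(\widehat\theta_n-\theta')$ under $\theta'$ and $\mathcal N(0,I_n(\theta')^{-1})$ tends to zero. The bootstrap law is this law at $\theta'=\widehat\theta_n$, which lies in the ball with probability tending to one. Since $I_n(\widehat\theta_n)-I_n(\theta)=o_p(1)$, the stated convergence follows. The approximating normal laws are uniformly nondegenerate, so the bootstrap quantiles are consistent and the coverage tends to $1-a$.
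\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cop}]
Use \eqref{eq:split} with $\sigma^2=1/(2C_0)$. Then $\Sigma_\theta$ satisfies (A2), with a larger constant, and (A4). As a function of $w$, $g_{i,\theta}(k\mid w)$ is the convolution of a Gaussian density with the indicator of an interval. It is therefore positive and log-concave. We check the rest of (A3), and then (A5). Drop the indices $i$ and $\theta$, put $\bar F=1-F$, and write $\mathrm{pol}(k)$ for any bound of the form $C(1+k)^C$.

\emph{Cut points.} Let $0\le k<K$. By (A6), $F(k)\ge f(0)\ge c$ and $\bar F(k)\ge f(k+1)\ge e^{-\mathrm{pol}(k)}$. Hence $-C\le c_k\le\mathrm{pol}(k)$. The normal hazard rate $\phi/(1-\Phi)$ is increasing, so $\phi(c_k)\ge c\bar F(k)$. Summing $|\partial^af(j)|\le\mathrm{pol}(j)f(j)$ over $j>k$, and using the geometric decay in (A6), gives
\[
|\partial^a\bar F(k)|\le\mathrm{pol}(k)\,\bar F(k)\qquad(|a|\le3).
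\]
For $1\le j\le3$, the $j$th derivative of $u\mapsto\Phi^{-1}(1-u)$ at $u=\bar F(k)$ is at most $2(1+c_k^2)/\phi(c_k)^j$ in absolute value. The chain rule now gives $|\partial^ac_k|\le\mathrm{pol}(k)$ for $|a|\le3$.

\emph{Cell widths.} For $1\le k<K$ put $\omega_k=c_k-c_{k-1}$. By (A6), $\bar F(k)\le Cf(k)$. The normal hazard rate is at most $1+|z|$, so
\[
c\le\log\frac{\bar F(k-1)}{\bar F(k)}=\int_{c_{k-1}}^{c_k}\frac{\phi(z)}{1-\Phi(z)}\,dz\le\omega_k\,\mathrm{pol}(k).
\]
Thus $1/\omega_k\le\mathrm{pol}(k)$.

\emph{Assumption (A3).} For $1\le k<K$,
\[
g(k\mid w)=\int_0^1\frac{\omega_k}\sigma\,\phi\Big(\frac{c_{k-1}+t\omega_k-w}\sigma\Big)\,dt .
\]
The $\theta$-derivatives, up to order three, of the logarithm of the integrand are bounded by a polynomial in $k$ and $|w|$. The same is then true of $\partial^ag/g$, and hence of $\partial^a\log g$. For the end cells, $g$ equals $\Phi((c_0-w)/\sigma)$ or $\Phi((w-c_{K-1})/\sigma)$, where $c_0$ is the first cut point. The derivatives of $\log\Phi$ grow polynomially, so the same bound holds. Finally, $Y=k\ge1$ implies $1-\Phi(Z)\le\bar F(k-1)\le C\rho^k$. Hence $Y\le C(1+Z^2)$, which gives the conditional moment bound.

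\emph{Assumption (A5).} Total variation distance is at most $\sqrt2\,H_i$ on the $i$th window. So $\|f_{i,\theta}-f_{j,\theta}\|_{\ell^1}$ plays no role, and for each $j$ in that window we have $\|f_{j,\theta}-f_{j,\theta'}\|_{\ell^1}\le CH_i$. For $j\ne i$, the probability $P(Y_i=Y_j=0)$ is the Gaussian copula with correlation $R_{ij}$, evaluated at $(f_i(0),f_j(0))$. A copula is $1$-Lipschitz in each argument. Its derivative in the correlation is the bivariate normal density at $(c_{i,0},c_{j,0})$. That density is at least $c$, because these cut points are bounded and $|R_{ij}|\le1-1/C_0$. Therefore $|R_{\theta,ij}-R_{\theta',ij}|\le CH_i$. Each window has a bounded number of sites, so (A7) implies (A5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Use the sites $0,1,\dots,n$ on the line. Let $Z_1,\dots,Z_n,\xi$ be independent standard normals, and put
\[
G=n^{-1/2}\sum_{i=1}^nZ_i,\qquad Z_0=\tfrac12G+\tfrac{\sqrt3}2\xi .
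\]
The correlation matrix has eigenvalues $\frac12$, $1$ and $\frac32$. Let $Y_0=1\{Z_0>0\}$, and let $Y_i=1\{Z_i>-\theta\}$ for $i\ge1$, with $\Theta=[-1,1]$. Then (A6) and (A7) hold, so (A1)--(A3) and (A5) hold by the preceding proof.

Put $a=2\phi(0)$ and $T_n=n^{-1/2}\sum_{i\ge1}(2Y_i-1)$. Under $\theta=h/\sqrt n$ and given $Y_1,\dots,Y_n$, the variables $Z_1,\dots,Z_n$ are independent truncated normals, with
\[
\E[Z_i\mid Y_i]=\frac{\phi(\theta)\,(Y_i-\Phi(\theta))}{\Phi(\theta)(1-\Phi(\theta))},\qquad\Var(Z_i\mid Y_i)\to1-a^2 .
\]
By the central limit theorem, the conditional law of $G$ approaches $\mathcal N(a(T_n-ah),1-a^2)$, uniformly for bounded $T_n$. With $\gamma=a/\sqrt{4-a^2}$, this gives
\[
P_{h/\sqrt n}(Y_0=1\mid Y_1,\dots,Y_n)=\Phi\big(\gamma(T_n-ah)\big)+o(1),
\]
again uniformly for bounded $T_n$. The Bernoulli variables $Y_1,\dots,Y_n$ contribute $ahT_n-a^2h^2/2+o_p(1)$ to $\log\Lambda_n(h)$. So under $\theta=0$, with $x_n=(2Y_0-1)\gamma T_n$,
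\[
\log\Lambda_n(1)+\log\Lambda_n(-1)=-a^2+\log\frac{\Phi(x_n-\gamma a)\,\Phi(x_n+\gamma a)}{\Phi(x_n)^2}+o_p(1).
\]
The variable $x_n$ converges in law to a limit with a positive density on $\R$. As a function of $x_n$, the logarithm on the right is continuous, is negative by strict log-concavity of $\Phi$, and tends to zero at $+\infty$. The right side therefore has a nondegenerate limit. If \eqref{eq:lan} held, the left side would be a nonrandom number plus $o_p(1)$, which is a contradiction.
\end{proof}

\end{document}
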